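\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wt}{\Bigl\langle\frac{y}{\sqrt{1+t}}\Bigr\rangle}

\title{A Short Proof of Stability for the Navier--Stokes and
Incompressible Porous Media Equations with Only Vertical Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paicu and Zhu recently proved Sobolev stability and algebraic decay for
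small reflection-symmetric solutions of the Navier--Stokes and
incompressible porous media (IPM) equations on $\R^2$, when dissipation
acts in the vertical direction alone. We give one short proof of both
theorems. It consists of two Gronwall estimates with the same
coefficient. The first controls every $H^s$ norm and comes from a
symmetric bound on frequency triads. The second controls a weighted
$L^2$ norm, the weight being a negative power of a solution of the
three-dimensional heat equation. A scalar differential inequality
closes the argument. The proof also allows weaker weights, gives faster
decay, and needs no smallness of the $H^2$ or $H^3$ norm.
\end{abstract}

\section{Introduction}

Whether a small planar flow can develop fine scales depends on the
viscosity. For the Euler equations the vorticity gradient may grow
without bound \cite{KS,CJ}, while the full Laplacian makes solutions
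decay \cite{Schonbek}. Between these cases lies the system
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\partial_y^2u=-\nabla p,
\qquad (x,y)\in\R^2,\quad t>0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
for the velocity $u=(u^1,u^2)$. The vertical viscosity has been scaled
to $1$.

Global well-posedness of \eqref{eq:NS} is known from the work of Liang,
Zhang and Zhu \cite{LZZ} and of Zhou and Wu \cite{ZW}. Bounds in $H^2$
that are uniform in time are harder to obtain. When the dissipative
variable is periodic, Dong, Wu, Xu and Zhu \cite{DWXZ} derived them
from a Poincar\'e inequality. On $\R^2$, Wang, Wu and Zhu \cite{WWZ}
and Shen, Wu and Zhu \cite{SWZ} treated one-directional dissipation of
order less than two. The second-order case was solved by Paicu and Zhu
\cite{PZ} for data satisfying
\begin{equation}\label{eq:symmetry}
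u_0^1(x,-y)=u_0^1(x,y),\qquad u_0^2(x,-y)=-u_0^2(x,y).
\end{equation}
We know of no other proof of their theorem.

The vorticity $\omega=\partial_yu^1-\partial_xu^2$ solves
$\partial_t\omega+u\cdot\nabla\omega=\partial_y^2\omega$, and it is odd
in $y$ under \eqref{eq:symmetry}. As observed in \cite{PZ}, the $H^2$
norm of $u$ stays bounded if $\|\omega\|_{L^2}^2$ is integrable in
time. Vertical diffusion is too weak to give this for general data, but
it suffices for odd vorticities that are localized in $y$. The
difficulty is to keep this gain in the presence of transport.

Write $\jb{z}=(1+|z|^2)^{1/2}$, and fix exponents
\begin{equation}\label{eq:exponents}
m>1,\qquad \frac12<\alpha<\min\Bigl\{\frac34,\frac m2\Bigr\}.
\end{equation}
We prove the theorem of Paicu and Zhu in the following form.

\begin{theorem}[Stability and decay for Navier--Stokes]\label{thm:NS}
There is $\varepsilon=\varepsilon(m,\alpha)>0$ with the following
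property. Let $s\geq2$, and let $u_0\in H^s(\R^2)$ be divergence free,
with \eqref{eq:symmetry} and $\|\jb y^m\omega_0\|_{L^2}\leq\varepsilon$.
Then \eqref{eq:NS} has a unique solution
$u\in C([0,\infty);H^s(\R^2))$, and
\begin{equation}\label{eq:NS-energy}
\sup_{t\geq0}\|u(t)\|_{H^s}^2
+\int_0^\infty\|\partial_yu(t)\|_{H^s}^2\,dt\leq C_s\|u_0\|_{H^s}^2.
\end{equation}
For all $t\geq0$, with $C=C(m,\alpha)$,
\begin{align}
\Bigl\|\wt^m\omega(t)\Bigr\|_{L^2}
&\leq C\|\jb y^m\omega_0\|_{L^2}(1+t)^{-\alpha},\label{eq:NS-vorticity}\\
\|u(t)\|_{L^2}
&\leq C\|\jb y^m\omega_0\|_{L^2}(1+t)^{\frac12-\alpha}.
\label{eq:NS-velocity}
\end{align}
\end{theorem}

\begin{remark}\label{rem:recover}
Theorem~1.1 of \cite{PZ} is contained in the case
\[
m>2,\qquad \alpha=\frac{3m}{4(m+1)},\qquad s\in\{2,3\}.
\]
Indeed, \eqref{eq:exponents} then holds,
$\alpha-\frac12=\frac{m-2}{4(m+1)}$, and the weight
$w_m(y)=(1+\frac{y^2}{2(2m-1)})^{m/2}$ of \cite{PZ} is comparable to
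$\jb y^m$. The smallness of $\|u_0\|_{H^s}$ assumed there turns the
right-hand side of \eqref{eq:NS-energy} into the bound stated there.
\end{remark}

The second model is the IPM equation with vertical diffusion,
\begin{equation}\label{eq:IPM}
\left\{
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho-\partial_y^2\rho=0,\\
&u=-\nabla p-(0,\rho),\qquad\nabla\cdot u=0,\qquad \rho|_{t=0}=\rho_0.
\end{aligned}
\right.
\end{equation}
Here the velocity is no smoother than the transported scalar, and
\cite{PZ} gives a separate argument. Our proof does not distinguish
between the two systems.

\begin{theorem}[Stability and decay for IPM]\label{thm:IPM}
There is $\varepsilon=\varepsilon(m,\alpha)>0$ with the following
property. Let $s\geq2$, and let $\rho_0\in H^s(\R^2)$ be odd in $y$,
with $\|\rho_0\|_{H^1}\|\jb y^m\rho_0\|_{L^2}\leq\varepsilon$. Then
\eqref{eq:IPM} has a unique solution $\rho\in C([0,\infty);H^s(\R^2))$.
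It satisfies \eqref{eq:NS-energy} with $\rho$ in place of $u$, and
\begin{equation}\label{eq:IPM-decay}
\|u(t)\|_{L^2}\leq\Bigl\|\wt^m\rho(t)\Bigr\|_{L^2}
\leq C\|\jb y^m\rho_0\|_{L^2}(1+t)^{-\alpha}.
\end{equation}
\end{theorem}

The exponents of Remark~\ref{rem:recover}, with $s=2$, give the IPM
theorem of \cite{PZ}.

\begin{remark}\label{rem:endpoint}
If $m>\frac32$, the same solutions satisfy \eqref{eq:NS-vorticity},
\eqref{eq:NS-velocity} and \eqref{eq:IPM-decay} with $\frac34$ in place
of $\alpha$. In \cite{PZ} these Navier--Stokes rates require a Gaussian
weight. The short additional argument is given in
Subsection~\ref{sec:endpoint} and is not used for the theorems.
\end{remark}

The proof in \cite{PZ} expands the differentiated equations and bounds
twenty nonlinear terms: four in $H^2$, eight in $H^3$, and eight for
IPM. Its decay estimate uses an explicit weight and a lower bound for
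the associated Schr\"odinger operator, proved with a comparison
function. For IPM it also splits $u^2$ and bounds the nonlocal part in
$L^\infty$. The estimates are closed by several bootstrap arguments.

Two observations replace these steps. First, after the usual
symmetrization in Fourier space, the nonlinearity is controlled by the
area of the triangle formed by the three frequencies. This area can be
computed from the two longest sides, so a vertical derivative can
always be placed on a high frequency. One inequality then covers every
$s$ and both systems. Second, if the weight is a suitable negative
power of a radial solution of the heat equation in $\R^3$, the linear
part of the weighted estimate is coercive by Cauchy--Schwarz, whichever
solution is chosen. The two estimates have the same Gronwall
coefficient, which therefore obeys a closed differential inequality.

From \cite{PZ} we keep the plan of combining oddness with a weight at
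the heat scale, the placement of mixed norms in the weighted transport
term, and the use of Hardy's inequality for the velocity. No result of
that paper is assumed. Reciprocals of positive supersolutions of the
heat equation, and their powers below one, were used as energy weights
by Sobajima and Wakasugi \cite{SW1,SW2,SW3} for heat and damped wave
equations. We combine their device with the classical correspondence
between odd functions on $\R$ and radial functions on $\R^3$.

Section~\ref{sec:NS} proves Theorem~\ref{thm:NS}, with the estimates
stated in a form that includes IPM. Section~\ref{sec:IPM} deduces
Theorem~\ref{thm:IPM}.

From now on $\|\cdot\|$ is the norm of $L^2(\R^2)$. The Fourier
transform is unitary, its variable is $\xi=(k,\ell)$, and
$\|f\|_{H^s}=\|\jb\xi^s\widehat f\|$. The constant $C_s$ depends only
on $s$, and $C,c>0$ depend at most on $m$ and $\alpha$. We use the
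inequality of Cao and Wu \cite{CW},
\begin{equation}\label{eq:triple}
\int_{\R^2}|FGH|\leq
\|F\|^{\frac12}\|\partial_xF\|^{\frac12}
\|G\|^{\frac12}\|\partial_yG\|^{\frac12}\|H\|.
\end{equation}
It follows from
$\|FG\|^2\leq\int\sup_x|F|^2\,dy\int\sup_y|G|^2\,dx$ and the bound
$\sup|h|^2\leq\|h\|_{L^2(\R)}\|h'\|_{L^2(\R)}$ on the line.

\section{Stability and decay for Navier--Stokes}\label{sec:NS}

We first state the two estimates and deduce the theorem from them.
Their proofs follow. The routine local theory is recorded in
Subsection~\ref{sec:local}.

\subsection{Reduction and closure of the estimates}\label{sec:closure}

Consider a real scalar or vector unknown $f$ satisfying
\begin{equation}\label{eq:general}
\partial_tf+\cP(u\cdot\nabla f)=\partial_y^2f,\qquad
\cP f=f,\qquad u=Mf.
\end{equation}
Here $\cP$ and $M$ are Fourier multipliers that preserve real
functions, $\cP$ is an orthogonal projection in $L^2$, and $M$ is such
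that
\begin{equation}\label{eq:M}
\nabla\cdot u=0,\qquad|\widehat u|\leq|\widehat f|.
\end{equation}
System \eqref{eq:NS} is the case where $f=u$ and $\cP=M$ is the Leray
projector. Set
\[
a(t)=\|f(t)\|^2\|\partial_xf(t)\|^2,\qquad A(t)=\int_0^ta(r)\,dr.
\]

\begin{proposition}\label{prop:energy}
Let $s\geq1$, and let $f\in L^\infty(0,T;H^2\cap H^s)$ solve
\eqref{eq:general}, with $\partial_yf\in L^2(0,T;H^s)$. Then
$f\in C([0,T];H^s)$ and
\begin{equation}\label{eq:energy}
\|f(t)\|_{H^s}^2+\int_0^t\|\partial_yf\|_{H^s}^2\,dr
\leq\|f_0\|_{H^s}^2\,e^{C_sA(t)}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:decay}
Let $f\in C([0,T];H^2)$ and $u=Mf$. Let $\zeta\in C([0,T];H^1)$ be odd
in $y$, with $\partial_y\zeta\in L^2(0,T;H^1)$,
$\jb y^m\zeta_0\in L^2$, and
$\partial_t\zeta+u\cdot\nabla\zeta=\partial_y^2\zeta$. Then
\begin{equation}\label{eq:decay}
\Bigl\|\wt^m\zeta(t)\Bigr\|^2
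\leq C\|\jb y^m\zeta_0\|^2(1+t)^{-2\alpha}e^{CA(t)}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
Let $f=u$ be the solution given by Subsection~\ref{sec:local} on its
maximal interval $[0,T_*)$. By uniqueness it retains the symmetry
\eqref{eq:symmetry}, so Proposition~\ref{prop:decay} applies to
$\zeta=\omega$. Since $\|\partial_xu\|\leq\|\omega\|$, we have
\begin{equation}\label{eq:a}
a\leq\|f\|_{H^1}^2\|\zeta\|^2.
\end{equation}
Put $\kappa=\|f_0\|_{H^1}\|\jb y^m\zeta_0\|$. Inserting
\eqref{eq:energy} with $s=1$ and \eqref{eq:decay} into \eqref{eq:a}
gives, for some $K=K(m,\alpha)\geq1$,
\begin{equation}\label{eq:ODE}
A'(t)\leq K\kappa^2(1+t)^{-2\alpha}e^{KA(t)}.
\end{equation}
Separating variables and using $2\alpha>1$, we find
\[
1-e^{-KA(t)}\leq\frac{K^2\kappa^2}{2\alpha-1}.
\]
If the right-hand side is at most $\frac12$, then $KA\leq\log2$, and so
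$A\leq1$ on $[0,T_*)$. In that case \eqref{eq:energy} bounds the $H^2$
norm, so $T_*=\infty$. Moreover \eqref{eq:energy} and \eqref{eq:decay}
become \eqref{eq:NS-energy} and \eqref{eq:NS-vorticity}.

It remains to use the inequality
\begin{equation}\label{eq:moment}
\|u\|\leq2\|y\omega\|,
\end{equation}
proved in Subsection~\ref{sec:velocity}. At $t=0$ it gives
$\|u_0\|_{H^1}\leq2\|\jb y\omega_0\|$. Thus $\kappa\leq2\varepsilon^2$,
which is as small as required. At later times, \eqref{eq:moment},
\eqref{eq:NS-vorticity} and
$|y|\leq\sqrt{1+t}\,\jb{y/\sqrt{1+t}}^m$ give \eqref{eq:NS-velocity}.
\end{proof}

\subsection{The \texorpdfstring{$H^s$}{Hs} energy estimate}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $\mu(\xi)=\jb\xi^{2s}$. Testing \eqref{eq:general} with $\mu(D)f$
gives
\begin{equation}\label{eq:identity}
\frac12\frac d{dt}\|\mu^{\frac12}\widehat f\|^2
+\|\mu^{\frac12}\ell\widehat f\|^2=-B,\qquad
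B=\int_{\R^2}(u\cdot\nabla f)\cdot\mu(D)f.
\end{equation}
Let $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$, with the measure
$d\xi_1\,d\xi_2$, which is invariant under permutations of the $\xi_j$.
On $\Gamma$, incompressibility gives
$\widehat u(\xi_1)\cdot\xi_3=-\widehat u(\xi_1)\cdot\xi_2$. Writing $B$
in Fourier variables and averaging over the exchange of $\xi_2$ and
$\xi_3$, we get
\begin{equation}\label{eq:B}
B=\frac i{4\pi}\int_\Gamma\bigl(\mu(\xi_3)-\mu(\xi_2)\bigr)
\bigl(\widehat u(\xi_1)\cdot\xi_2\bigr)\,
\widehat f(\xi_2)\cdot\widehat f(\xi_3).
\end{equation}
Set $R=\max_j\jb{\xi_j}$ and
$S=|\det(\xi_1,\xi_2)|=|\det(\xi_2,\xi_3)|$. Both are symmetric in the
three frequencies, $S$ being twice the area of the triangle they form.
The mean value theorem between $\xi_2$ and $-\xi_3$, and \eqref{eq:M},
give
\[
|\mu(\xi_3)-\mu(\xi_2)|\leq2sR^{2s-1}|\xi_1|,\qquad
|\widehat u(\xi_1)\cdot\xi_2|\leq\frac S{|\xi_1|}|\widehat f(\xi_1)|.
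\]
The factors $|\xi_1|$ cancel, and therefore
\[
|B|\leq C_s\int_\Gamma R^{2s-1}S\,
|\widehat f(\xi_1)||\widehat f(\xi_2)||\widehat f(\xi_3)|.
\]
This integrand is symmetric. At the cost of a factor $3$ we may
restrict to the region where $\xi_1$ is the shortest frequency. There
$R\leq2\min\{\jb{\xi_2},\jb{\xi_3}\}$ and
$S=|k_2\ell_3-k_3\ell_2|\leq R(|\ell_2|+|\ell_3|)$, so
\[
R^{2s-1}S\leq4^s\jb{\xi_2}^s\jb{\xi_3}^s(|\ell_2|+|\ell_3|).
\]
Define $F,G,H$ by $\widehat F=|\widehat f|$,
$\widehat G=\jb\xi^s|\widehat f|$ and $\widehat H=|\ell|\widehat G$.
Returning to physical space and using \eqref{eq:triple}, we obtain
\begin{equation}\label{eq:B-bound}
|B|\leq C_s\int_{\R^2}|FGH|
\leq C_sa^{\frac14}\|f\|_{H^s}^{\frac12}\|\partial_yf\|_{H^s}^{\frac32}.
\end{equation}
By Young's inequality,
\begin{equation}\label{eq:differential}
\frac d{dt}\|f\|_{H^s}^2+\|\partial_yf\|_{H^s}^2
\leq C_sa\|f\|_{H^s}^2,
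\end{equation}
and Gronwall's lemma yields \eqref{eq:energy}.

To justify the calculation at the stated regularity, perform it with
$\min\{\mu,n\}$ in place of $\mu$. Then \eqref{eq:identity} and
\eqref{eq:B} hold because $\partial_tf\in L^\infty_tL^2$ and
$\widehat u\in L^\infty_tL^1$. Truncation does not increase
$|\mu(\xi_3)-\mu(\xi_2)|$, so the bound \eqref{eq:B-bound}, which is
integrable in time, holds for every $n$. Integrating
\eqref{eq:identity} over any time interval and letting $n\to\infty$
shows that $\|f\|_{H^s}^2$ is absolutely continuous and satisfies
\eqref{eq:differential}. Since $f$ is also weakly continuous in $H^s$,
it is continuous.
\end{proof}

\subsection{Weighted vorticity decay}

Oddness enters through one classical identity. For odd $h\in H^1(\R)$,
\begin{equation}\label{eq:Hardy}
\Bigl\|h'-\frac hy\Bigr\|_{L^2(\R)}=\|h'\|_{L^2(\R)},
\qquad\text{and hence}\qquad
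\Bigl\|\frac hy\Bigr\|_{L^2(\R)}\leq2\|h'\|_{L^2(\R)}.
\end{equation}
Indeed, $|h'-h/y|^2=|h'|^2-(|h|^2/y)'$. The function $|h|^2/y$ vanishes
at infinity, and also at the origin because
$|h(y)|^2\leq y\int_0^y|h'|^2$.

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Put $\theta=4\alpha/3$ and $\beta=2m/\theta$. By \eqref{eq:exponents},
$\theta<1$ and $\beta>3$. Let $G_t$ be the heat kernel of $\R^3$, and
define
\[
g_0(z)=\jb z^{-\beta},\qquad g(t)=G_t*g_0,\qquad z\in\R^3.
\]
As $g_0\in L^1\cap L^\infty$, we have $g\leq C(1+t)^{-3/2}$. Using
$|z|^\beta\leq C(|z-z'|^\beta+|z'|^\beta)$ in the convolution, we also
have
\[
|z|^\beta g\leq C\bigl\||z|^\beta G_t\bigr\|_{L^\infty}\|g_0\|_{L^1}
+C\bigl\||z|^\beta g_0\bigr\|_{L^\infty}
\leq C(1+t)^{\frac{\beta-3}2}.
\]
Thus $g\leq C(1+t)^{-3/2}\jb{z/\sqrt{1+t}}^{-\beta}$. The function $g$
is radial, and we regard it as an even function of $y$ by taking
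$z=(y,0,0)$. It solves
$\partial_tg=\partial_y^2g+\frac2y\partial_yg$, and
\begin{equation}\label{eq:weight}
g(0,y)^{-\frac\theta2}=\jb y^m,\qquad
g(t,y)^{-\frac\theta2}\geq c(1+t)^\alpha\wt^m.
\end{equation}

For $\delta>0$, set
\[
w=(g+\delta)^{-\frac\theta2},\qquad q=\frac{\partial_yw}w,\qquad
W=w\zeta.
\]
The weight $w$ is even, and it is bounded together with its
derivatives. Hence $W$ is odd and the integrations by parts below are
legitimate. The equation for $g$ reads
\[
\frac{\partial_tw}w=\partial_yq+\frac{2q}y-\frac2\theta q^2.
\]
The derivative $\frac12\frac d{dt}\|W\|^2$ is the sum of the three
terms
\begin{align*}
\int\frac{\partial_tw}w|W|^2
&=-2\int qW\Bigl(\partial_yW-\frac Wy\Bigr)-\frac2\theta\|qW\|^2,\\
\int w^2\zeta\,\partial_y^2\zeta
&=-\int(\partial_yW+qW)(\partial_yW-qW)=-\|\partial_yW\|^2+\|qW\|^2,\\
-\int w^2\zeta\,u\cdot\nabla\zeta&=\int u^2q|W|^2,
\end{align*}
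where the integrals are over $\R^2$. Therefore
\begin{equation}\label{eq:weighted}
\frac12\frac d{dt}\|W\|^2+\|\partial_yW\|^2
+\Bigl(\frac2\theta-1\Bigr)\|qW\|^2
=-2\int qW\Bigl(\partial_yW-\frac Wy\Bigr)+\int u^2q|W|^2.
\end{equation}
By \eqref{eq:Hardy}, the first term on the right is at most
\[
2\|qW\|\|\partial_yW\|\leq\theta\|\partial_yW\|^2+\theta^{-1}\|qW\|^2.
\]
Write $Z=\|\partial_yW\|^2+\|qW\|^2$. For the second term,
\eqref{eq:triple} with $(F,G,H)=(u^2,W,qW)$ and \eqref{eq:M} give
\begin{equation}\label{eq:transport}
\Bigl|\int u^2q|W|^2\Bigr|\leq a^{\frac14}\|W\|^{\frac12}Z^{\frac34}.
\end{equation}
Since $\theta^{-1}-1\geq1-\theta>0$, Young's inequality yields
\[
\frac12\frac d{dt}\|W\|^2
\leq-(1-\theta)Z+a^{\frac14}\|W\|^{\frac12}Z^{\frac34}
\leq Ca\|W\|^2.
\]
Hence $\|W(t)\|^2\leq\|\jb y^m\zeta_0\|^2e^{CA(t)}$, with $C$
independent of $\delta$. Let $\delta\downarrow0$. Monotone convergence
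and \eqref{eq:weight} give \eqref{eq:decay}.
\end{proof}

\subsection{Velocity decay}\label{sec:velocity}

We prove \eqref{eq:moment} by the argument of \cite{PZ}. If $\omega$ is
odd in $y$ and $\jb y\omega\in L^2$, then $\widehat\omega(k,\cdot)$ is
an odd element of $H^1(\R)$ for almost every $k$. The Biot--Savart law
and \eqref{eq:Hardy} in the variable $\ell$ give
\[
\|u\|=\bigl\||\xi|^{-1}\widehat\omega\bigr\|
\leq\|\ell^{-1}\widehat\omega\|
\leq2\|\partial_\ell\widehat\omega\|=2\|y\omega\|.
\]

\subsection{Local solutions}\label{sec:local}

Let $s\geq2$ and $f_0=\cP f_0\in H^s$. We apply Friedrichs' method
(see, for example, \cite{BCD}) to \eqref{eq:general}. Replace $\cP$ by
$J_N\cP$ and $f_0$ by $J_Nf_0$, where $J_N$ is the frequency cutoff to
$|\xi|\leq N$. This gives an ordinary differential equation in $L^2$,
whose solution $f_N$ is global because $\|f_N\|$ does not increase.
Proposition~\ref{prop:energy} applies to $f_N$. Since
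$a\leq\|f_N\|_{H^2}^4$, inequality \eqref{eq:differential} bounds $f_N$
in $H^2$ on an interval $[0,T]$ that depends only on $\|f_0\|_{H^2}$.
On this interval, \eqref{eq:energy} bounds $f_N$ in $L^\infty_tH^s$ and
$\partial_yf_N$ in $L^2_tH^s$, and the equation bounds $\partial_tf_N$
in $L^\infty_tL^2$.

A subsequence therefore converges in $C([0,T];L^2_{\rm loc})$, and
weakly-$*$ in these spaces, to some $f$. As $Mf_N\rightharpoonup Mf$,
we can pass to the limit in $\nabla\cdot(Mf_N\otimes f_N)$. So $f$
solves \eqref{eq:general}, and $f\in C([0,T];H^s)$ by
Proposition~\ref{prop:energy}. Since $T$ depends only on
$\|f_0\|_{H^2}$, the solution continues as long as its $H^2$ norm is
bounded.

If $f$ and $\widetilde f$ are solutions in $L^\infty_tH^2$, then
\eqref{eq:triple} and \eqref{eq:M} show that $h=f-\widetilde f$
satisfies
\[
\frac12\frac d{dt}\|h\|^2+\|\partial_yh\|^2
\leq\int|\nabla f||h||Mh|
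\leq C\|f\|_{H^2}\|h\|^{\frac32}\|\partial_yh\|^{\frac12}.
\]
Young's and Gronwall's inequalities give uniqueness. This completes the
proof of Theorem~\ref{thm:NS}.

\subsection{The endpoint exponent}\label{sec:endpoint}

We prove Remark~\ref{rem:endpoint}. Let $m>\frac32$, and repeat the
proof of Proposition~\ref{prop:decay} with $\theta=1$ and $\beta=2m$.
Then \eqref{eq:weight} holds with $\frac34$ in place of $\alpha$. By
\eqref{eq:Hardy}, identity \eqref{eq:weighted} becomes
\[
\frac12\frac d{dt}\|W\|^2+Q=\int u^2q|W|^2,\qquad
Q=\Bigl\|\partial_yW-\frac Wy+qW\Bigr\|^2.
\]
The function $(g+\delta)e^{|z|^2/4t}$ is a positive superposition of
the exponentials $e^{z\cdot z'/2t}$, so its logarithm is convex in $z$.
This gives the Li--Yau inequality \cite{LY} in the form
$\partial_yq+2q/y=-\frac12\Delta_z\log(g+\delta)\leq\frac3{4t}$. Hence
\[
Z=Q+\int\Bigl(\partial_yq+\frac{2q}y\Bigr)|W|^2
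\leq Q+\frac3{4t}\|W\|^2.
\]
With \eqref{eq:transport} and Young's inequality, we obtain
\[
\frac d{dt}\|W\|^2
\leq C\bigl(a+a^{\frac14}t^{-\frac34}\bigr)\|W\|^2.
\]
We already know from \eqref{eq:ODE} that $a\leq C(1+t)^{-2\alpha}$ with
$\alpha>\frac12$, so the coefficient is integrable on $(0,\infty)$.
Thus $\|W(t)\|\leq C\|\jb y^m\zeta_0\|$. Letting $\delta\downarrow0$
gives the weighted decay with exponent $\frac34$, and the velocity
bounds follow from it as in the two theorems.

\section{Stability and decay for IPM}\label{sec:IPM}

\begin{proof}[Proof of Theorem~\ref{thm:IPM}]
Darcy's law reads
\[
\widehat u(\xi)=\frac{(k\ell,-k^2)}{k^2+\ell^2}\,\widehat\rho(\xi),
\]
so \eqref{eq:M} holds with $f=\rho$. Thus \eqref{eq:IPM} is the case of
\eqref{eq:general} in which $\cP$ is the identity, and
Subsection~\ref{sec:local} provides a unique maximal solution. The
function $-\rho(t,x,-y)$ is a solution with the same data, so $\rho$
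stays odd in $y$.

Take $\zeta=\rho$. Then \eqref{eq:a} holds because
$a=\|\partial_x\rho\|^2\|\rho\|^2$, and $\kappa\leq\varepsilon$ by
assumption. As in Subsection~\ref{sec:closure}, \eqref{eq:ODE} gives
$A\leq1$ for small $\varepsilon$. The solution is therefore global, and
\eqref{eq:energy} and \eqref{eq:decay} are the required bounds on
$\rho$. Finally, $\|u\|\leq\|\rho\|$ by \eqref{eq:M}.
\end{proof}

\end{document}
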